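\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Cs}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Affine weighted Sobolev inequalities on cones]{Sharp affine weighted Sobolev inequalities on convex cones and a centroid inequality in real dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

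\begin{document}

\begin{abstract}
We prove a sharp affine $L^p$ Sobolev inequality, with a remainder factor, for homogeneous weights on convex cones. One case strengthens the half-space inequality of Haddad, Jim\'enez and Montenegro. Another implies the sharp Euclidean weighted inequality for every $p$. The main tool is an $L_p$ Busemann--Petty centroid inequality for monomial weights with arbitrary nonnegative real exponents. The remainder shows that the affine deficit is comparable to the Euclidean deficit in the best position. In particular, we obtain the optimal stability exponent for the affine Sobolev inequality on $BV(\R^n)$.
\end{abstract}

\maketitle

\section{Introduction and statements}

Sobolev inequalities with a homogeneous weight behave as if space had non-integer dimension. Call $(\Sigma,\omega)$ \emph{admissible} if $\Sigma\subset\R^n$ is an open convex cone and $\omega\in C(\overline\Sigma)$ is positive in $\Sigma$ and homogeneous of degree $a\ge0$, with $\omega^{1/a}$ concave ($\omega$ constant if $a=0$). Put $N=n+a$ and $\omega(E)=\int_{E\cap\Sigma}\omega$. Write $\|\cdot\|_p$ for the norm of $L^p(\Sigma,\omega)$ and $\B$ for the Euclidean unit ball. For $1\le p<N$, $p^*=\frac{Np}{N-p}$ and $\frac1p+\frac1q=1$, the sharp Euclidean inequality is
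\begin{equation}\label{euc}
\|f\|_{p^*}\le S\|\nabla f\|_p,\qquad
S=N^{-\frac1p}\Big(\frac{p-1}{N-p}\Big)^{\frac1q}
\bigg[\frac{\Gamma(N)}{\Gamma(\frac Np)\Gamma(1+\frac Nq)\,\omega(\B)}\bigg]^{\frac1N},
\end{equation}
where $0^0=1$. More generally, if $K$ is an origin-symmetric convex body with support function $h_K$ and gauge $\|\cdot\|_K$, then
\begin{equation}\label{normed}
\|f\|_{p^*}\le S\Big(\frac{\omega(\B)}{\omega(K)}\Big)^{\frac1N}\|h_K(\nabla f)\|_p .
\end{equation}
These results come from the work of Bakry, Gentil and Ledoux \cite{BGL}, Cabr\'e, Ros-Oton and Serra \cite{CR,CRS}, Nguyen \cite{Ng1}, and Ciraolo, Figalli and Roncoroni \cite{CFR}. Equality holds in \eqref{normed} for $cU_K(\lambda(y-y_0))$, where $\Sigma+y_0=\Sigma$ and
\[
U_K=(1+\|\cdot\|_K^q)^{1-N/p}\quad(p>1),\qquad U_K=\one_K\quad(p=1).
\]
There are no other extremals if $1<p<n$ \cite[Theorem A.1]{CFR}. On the half-space $\R^n_+=\{(t,x):t>0\}$ with $\omega=t^a$, there are no others for $1<p<N$ \cite{Ng1}.

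On $\R^n$ without weight, Zhang \cite{Z} and Lutwak, Yang and Zhang \cite{LYZ2} found an $\mathrm{SL}_n$-invariant energy $\E_p$ with
\begin{equation}\label{chain}
\|f\|_{p^*}\le S\,\E_p(f)\le S\|\nabla f\|_p .
\end{equation}
For $(\R^n_+,t^a)$, Haddad, Jim\'enez and Montenegro \cite[Theorem 1.1]{HJM} proved the sharp inequality
\begin{equation}\label{hjm}
\|f\|_{p^*}\le \mathcal S_{n,p,a}\,\E^x_p(f)^{\frac{n-1}N}\|\partial_tf\|_p^{\frac{1+a}N},
\end{equation}
where $\E_p^x$ is the affine energy in the unweighted variables $x$. It implies \eqref{normed} for the norm $(|\partial_tf|^p+|\nabla_xf|^p)^{1/p}$, which is Euclidean only if $p=2$. For $1<p\ne2$ the function $U_\B$ is not extremal in \eqref{hjm}, so at $U_\B$ the right side of \eqref{hjm} exceeds that of \eqref{euc}. Thus \eqref{hjm} does not give a weighted form of \eqref{chain}.

We prove \eqref{chain} for every admissible weight, as part of a theorem that also strengthens \eqref{hjm}. This requires an energy that mixes weighted and unweighted directions.

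A \emph{block} is a cone and weight with a given splitting
\[
\Sigma=\Sigma_1\times\dots\times\Sigma_k\times\R^m,\qquad
\omega(t_1,\dots,t_k,x)=\omega_1(t_1)\cdots\omega_k(t_k),
\]
where $k,m\ge0$ and $(\Sigma_l,\omega_l)$ is admissible of dimension $n_l$ and degree $a_l$. Products of admissible pairs are admissible. Every admissible pair is a block, with $\R^m$ the largest subspace in $\overline\Sigma$. Set $d=k+m$, and put $b_l=n_l+a_l-1$ for $l\le k$ and $b_l=0$ for $k<l\le d$. Then $N=d+\sum b_l$. Let $\sigma$ be the probability measure on $\Sp^{d-1}$ with density proportional to $\prod|\xi_l|^{b_l}$.

For $b>0$ let $\nu_b$ be the probability measure on $[-1,1]$ with density proportional to $(1-s^2)^{b/2-1}$, and let $\nu_0=\frac12(\delta_{-1}+\delta_1)$. Take independent random variables $s_l$ with laws $\nu_{b_l}$ for $l\le k$, and put $s_l=1$ for $l>k$. For $\xi,u\in\R^d$ define
\[
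[\xi,u]=\frac1\gamma\,\Ex\Big|\sum_{l=1}^ds_l\xi_lu_l\Big|^p,\qquad
\gamma=\frac{\Gamma(\frac N2)\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac{N+p}2)}.
\]
With $\bar\nabla f=(|\nabla_{t_1}f|,\dots,|\nabla_{t_k}f|,\nabla_xf)$, the energy is
\begin{equation}\label{energy}
\E_p(f)=\Big(\int_{\Sp^{d-1}}\|\xi\|_f^{-N}d\sigma\Big)^{-\frac1N},\qquad
\|\xi\|_f^p=\int_\Sigma[\xi,\bar\nabla f]\,\omega .
\end{equation}
For $k=0$ this is the energy of \cite{LYZ2}. It is invariant under the group $G$ of maps
\[
(t_1,\dots,t_k,x)\mapsto(\lambda_1t_1,\dots,\lambda_kt_k,Bx),\qquad
\lambda_l>0,\quad |\det B|\prod\lambda_l^{b_l+1}=1,
\]
and, as checked in Appendix B,
\[
\E_p(f)\le\D_p(f):=\min_{g\in G}\|\nabla(f\circ g)\|_p\le\|\nabla f\|_p .
\]

Now let $(\Sigma,\omega)$ be a product of $r\ge1$ blocks. The $j$th block has variable $y^j$, group $G_j$ and effective dimension $N_j$, so $N=\sum N_j$. Define $\E_p^j$ and $\D_p^j$ as above from the gradient in $y^j$, integrating over all of $\Sigma$. For $\kappa\ge0$ put
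\begin{gather*}
\A_p(f)=\Lambda\prod_{j=1}^r\bigg[\E_p^j(f)\Big(\frac{\E^j_p(f)}{\D_p^j(f)}\Big)^{\kappa}\bigg]^{\frac{N_j}N},\\
\Lambda^N=\frac{\Gamma(1+\frac Nq)}{\Gamma(1+\frac N2)}\prod_{j=1}^r
\frac{\Gamma(1+\frac{N_j}2)}{\Gamma(1+\frac{N_j}q)}\Big(\frac N{N_j}\Big)^{\frac{N_j}p}.
\end{gather*}
Note that $\Lambda=1$ if $r=1$. Let $\B_q$ be the unit ball of the $\ell_q$ norm of $(|y^1|,\dots,|y^r|)$. A \emph{model body} is an image of $\B_q$ under a map $(y^j)\mapsto(c_jg_jy^j)$ with $c_j>0$ and $g_j\in G_j$.

Throughout, $f\in W^{1,1}_{\rm loc}(\Sigma)$ is nonzero, $\|\nabla f\|_p<\infty$, and $\omega(\{|f|>\tau\})<\infty$ for all $\tau>0$. When $p=1$ we allow $f\in BV_{\rm loc}(\Sigma)$, with the usual meaning of integrals of $1$-homogeneous functions of $\nabla f$.

\begin{theorem}\label{main}
Let $1\le p<N$. There is $\kappa>0$, depending only on $p$ and on the dimensions and degrees of the factors, such that
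\begin{equation}\label{mainineq}
\|f\|_{p^*}\le S\,\A_p(f).
\end{equation}
Equality holds if and only if $f$ is extremal in \eqref{normed} for some model body $K$. In particular the constant is sharp.
\end{theorem}

With $r=1$ this gives \eqref{chain}. The half-space can be viewed as one block or as two.

\begin{corollary}\label{half}
Let $(\Sigma,\omega)=(\R^n_+,t^a)$, $n\ge2$, $a\ge0$ and $1\le p<N$. Below, $c\neq0$, $\lambda>0$, $B\in\mathrm{GL}_{n-1}$ and $x_0\in\R^{n-1}$.
\begin{enumerate}
\item[(a)] The chain \eqref{chain} holds for the energy \eqref{energy}, in which
\[
\|(\xi_1,\xi')\|_f^p=\frac1\gamma\int_{-1}^1\big\|s\xi_1\partial_tf+\ip{\xi'}{\nabla_xf}\big\|_p^p\,d\nu_a(s).
\]
The extremals of its first inequality are exactly $cU_\B(\lambda t,B(x-x_0))$.
\item[(b)] With the constant of \eqref{hjm} and $\D_p^x(f)=\min_{B\in\mathrm{SL}_{n-1}}\|B\nabla_xf\|_p$,
\[
\|f\|_{p^*}\le\mathcal S_{n,p,a}\,\E_p^x(f)^{\frac{n-1}N}\|\partial_tf\|_p^{\frac{1+a}N}
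\Big(\frac{\E_p^x(f)}{\D_p^x(f)}\Big)^{\kappa\frac{n-1}N}.
\]
The extremals of this inequality, and of \eqref{hjm}, are exactly $cU_{\B_q}(\lambda t,B(x-x_0))$.
\end{enumerate}
\end{corollary}

The last factor in (b) is less than $1$ unless the norm $\xi'\mapsto\|\ip{\xi'}{\nabla_xf}\|_p$ comes from an inner product. Part (b) also settles the equality case of \eqref{hjm} for $p=1$. The extremal sets are cylinders over ellipsoids, rather than the ellipsoids listed in \cite{HJM}.

Theorem \ref{main} follows from a weighted form of the affine P\'olya--Szeg\H o principle of \cite{LYZ2,CLYZ}. Let $f^\star$ be the radial nonincreasing function on $\Sigma$ that is $\omega$-equimeasurable with $|f|$.

\begin{theorem}\label{PS}
For every $p\ge1$ there is $\kappa>0$ such that $\|\nabla f^\star\|_p\le\A_p(f)$. Equality holds for nonincreasing functions of the gauge of a model body.
\end{theorem}

Hence $\A_p(f)$ may replace $\|\nabla f\|_p$ in the weighted Gagliardo--Nirenberg and entropy inequalities, with the same sharp constants. So Theorems 1.2 and 1.3 of \cite{HJM} are extended and strengthened in the same way as \eqref{hjm}.

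The remainder factor also yields stability. For $r=1$ put
\[
\delta(f)=\frac{S\|\nabla f\|_p}{\|f\|_{p^*}}-1,\qquad
\delta_{\rm aff}(f)=\frac{S\,\E_p(f)}{\|f\|_{p^*}}-1.
\]

\begin{theorem}\label{stab}
Let $r=1$ and $1\le p<N$. There is $C$, independent of $f$, such that
\begin{equation}\label{deficits}
\delta_{\rm aff}(f)\le\min_{g\in G}\delta(f\circ g)\le C\,\delta_{\rm aff}(f).
\end{equation}
For $p=1$ and $d\ge2$ the following hold with some $c>0$, and the exponent $2$ is optimal.
\begin{enumerate}
\item[(a)] If $k=0$, so that $\Sigma=\R^n$, and $n'=\frac n{n-1}$, then
\[
\delta_{\rm aff}(f)\ge c\inf_{f_0}\big(\|f-f_0\|_{n'}^{n'}/\|f\|_{n'}^{n'}\big)^2
\qquad(f\in BV(\R^n)).
\]
Here $f_0$ runs over multiples of indicators of ellipsoids with $\|f_0\|_{n'}=\|f\|_{n'}$.
\item[(b)] If $a>0$, then $\delta_{\rm aff}(\one_E)\ge c\inf_F\big(\omega(E\triangle F)/\omega(E)\big)^2$. Here $F$ runs over the sets $y_0+\lambda g\B$ with $g\in G$, $\Sigma+y_0=\Sigma$ and $\omega(F)=\omega(E)$.
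\end{enumerate}
\end{theorem}

Nguyen \cite{Ng2} proved (a) with a larger exponent, and Frank, Li and Yang \cite{FLY} record the optimal exponent as an open problem. On $\R^n$ with $1<p<n$, \eqref{deficits} and \cite{FZ} give gradient stability with exponent $\max\{2,p\}$. That case was already treated in \cite{FLZ,FLY}.

All these results rest on one geometric inequality. Let $d\mu=c\prod|\xi_l|^{b_l}d\xi$ on $\R^d$, with $\mu(\B)=1$. The group $G$ acts on $\R^d$ by the same formula as before and preserves $\mu$. Let $\K$ be the class of origin-symmetric convex bodies in $\R^d$ that are invariant under sign changes of $\xi_1,\dots,\xi_k$. For $L\in\K$ define $\Gamma_pL\in\K$ and $\vartheta(L)$ by
\[
h_{\Gamma_pL}(u)^p=\frac{N+p}{N\mu(L)}\int_L[\xi,u]\,d\mu(\xi),\qquad
\vartheta(L)=\mu(L)^{\frac1N}\min_{g\in G}\Big(\int\|g\xi\|_L^p\,d\sigma\Big)^{\frac1p}.
\]
By Jensen's inequality $\vartheta(L)\ge1$, with equality exactly for ellipsoids.

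\begin{theorem}\label{BP}
For all real $b_1,\dots,b_k\ge0$ and $p\ge1$ there is $\kappa>0$ such that
\[
\mu(\Gamma_pL)\ge\vartheta(L)^{\kappa N}\mu(L)\qquad\text{for all }L\in\K.
\]
\end{theorem}

For integer $b_l$ and $\kappa=0$, this is the inequality of Lutwak, Yang and Zhang \cite{LYZ1} for bodies in $\R^N$ invariant under $\prod O(b_l+1)$. Earlier stability estimates without weight are in \cite{Ng2,MS}. For real $b_l$ there is no such ambient space, and Steiner symmetrization in a direction involving a weighted variable does not preserve $\mu$. We use instead an integral identity for minimizers (Lemma \ref{rigid}). It is modelled on the second variation along an infinitesimal Steiner symmetrization. Without weight, the corresponding fixed point problem was solved by continuous Steiner symmetrization in \cite{MSY,DW,LX}. Our passage from Theorem \ref{BP} to functions, through \eqref{normed} with a body adapted to $f$, is the method of \cite{HJM0,HJM}.

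The average over $s$ cannot be dropped from \eqref{energy}.

\begin{proposition}\label{naive}
On $(\R^n_+,t^a)$ let $n\ge2$, $a>0$, $1\le p<N$ and $p\notin2\mathbb N$. Then no constant multiple of $\tilde\E(f)=\big(\int\|\ip\xi{\nabla f}\|_p^{-N}d\sigma\big)^{-1/N}$ satisfies \eqref{chain}.
\end{proposition}

Two limitations should be noted. Our $\kappa$ comes from compactness and is not explicit. Also, if the cone and weight do not split at all ($r=k=1$, $m=0$), then Theorem \ref{main} is just \eqref{euc}.

Section 2 collects known tools. Section 3 identifies the minimizers of $\mu(\Gamma_pL)/\mu(L)$, and Section 4 proves the statements above. The appendices deal with constants and linear changes of variables.

\section{Background in convex and harmonic analysis}

For $L\in\K$ let $\rho_L=1/\|\cdot\|_L$, so that $\mu(L)=\int\rho_L^Nd\sigma$. A body or norm is \emph{unconditional} if it is invariant under all coordinate sign changes. A norm $v$ is \emph{regular} if $v^2$ is $C^2$ with positive definite Hessian away from $0$. The dual norm $h$ is then regular too, and $\nabla(v^2/2)$ and $\nabla(h^2/2)$ are inverse $C^1$ diffeomorphisms of $\R^d\setminus\{0\}$. If $v$ is regular and unconditional, then $\partial_l(v^2)$ is odd in $z_l$ with positive $z_l$-derivative. Therefore
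\begin{equation}\label{quot}
\partial_lv(z)/z_l\ \text{ extends to a positive continuous function on }\R^d\setminus\{0\}.
\end{equation}

For admissible $(\Sigma,\omega)$ and $\omega(E)<\infty$, the isoperimetric inequality \cite[Theorem 1.3]{CRS} states that
\[
\int_{\partial^*E\cap\Sigma}h_K(\mathbf n)\,\omega\ge I(\omega(E)),\qquad I(v)=N\omega(K)^{\frac1N}v^{1-\frac1N},
\]
where $\mathbf n$ is the outer unit normal. We recall a standard consequence.

\begin{lemma}\label{rearr}
For $p\ge1$ and every origin-symmetric convex body $K$,
\[
\|\nabla f^\star\|_p\le(\omega(\B)/\omega(K))^{1/N}\|h_K(\nabla f)\|_p,
\]
with equality for nonincreasing functions of $\|\cdot\|_K$.
\end{lemma}

\begin{proof}
For $p=1$ apply the coarea formula and the isoperimetric inequality. For $p>1$ let $F$ be the nonincreasing rearrangement of $|f|$ on $(0,\infty)$. For $v<v'$ the same two tools give
\[
I(v)(F(v)-F(v'))\le\int_{\{F(v')<|f|<F(v)\}}h_K(\nabla f)\,\omega,
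\]
and the domain of integration has measure at most $v'-v$. So $F$ is locally absolutely continuous, and H\"older's inequality gives $\int_0^\infty|IF'|^p\le\|h_K(\nabla f)\|_p^p$. The left side is $(\omega(K)/\omega(\B))^{p/N}\|\nabla f^\star\|_p^p$. The equality statement follows from $h_K(\nabla\|\cdot\|_K)=1$ a.e.
\end{proof}

If $d=1$, then $[\xi,u]=|\xi u|^p$ and Theorem \ref{BP} is trivial. In its proof we assume $d\ge2$.

Functions on $\Sp^{d-1}$ will be even, and even in each of $\xi_1,\dots,\xi_k$. For even $\ell$ let $\Hh_\ell$ be the space of homogeneous polynomials of degree $\ell$ with these symmetries that are annihilated by $\Delta+\sum b_l\xi_l^{-1}\partial_l$. We use the following facts from \cite[Chapter 7]{DX}. The spaces $\Hh_\ell$ are orthogonal in $L^2(\sigma)$, and their sum is uniformly dense in the continuous functions with these symmetries. They are eigenspaces of the Dirichlet form $\int|\nabla_\Sp\varphi|^2d\sigma$, with eigenvalues $\ell(\ell+N-2)$. Finally, define
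\[
\Cs\varphi(u)=\int[\xi,u]\varphi(\xi)\,d\sigma(\xi).
\]
On our symmetry class the average over $s$ acts as Dunkl's intertwining operator for $\mathbb Z_2^d$. So Xu's Funk--Hecke formula \cite[Theorem 7.3.4]{DX} gives $\Cs Y=\lambda_\ell Y$ on the sphere for $Y\in\Hh_\ell$. Here $\gamma\lambda_\ell$ is the $\nu_{N-1}$-mean of $|s|^p$ times the $\ell$th Gegenbauer polynomial of index $\frac{N-2}2$, normalized to be $1$ at $1$. The classical evaluation of this integral gives
\begin{equation}\label{eig}
\lambda_0=1,\qquad\lambda_{\ell+2}=\frac{p-\ell}{N+p+\ell}\,\lambda_\ell .
\end{equation}
In particular $\Cs1=|u|^p$. Also $h^p_{\Gamma_pL}=\Cs(\rho_L^{N+p})/\mu(L)$, by polar coordinates.

\section{Fundamental lemmas}

\begin{lemma}\label{reg}
The operator $\Cs$ is continuous from the uniform norm to $C^2_{\rm loc}(\R^d\setminus\{0\})$. If $\varphi$ is continuous and positive, then $(\Cs\varphi)^{1/p}$ is a regular norm.
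\end{lemma}

\begin{proof}
If $\varphi$ is a finite sum of harmonics, then $\Cs\varphi$ is smooth away from $0$. Since $[\xi,\cdot]$ is convex,
\[
(\min\varphi)\nabla^2|u|^p\le\nabla^2\Cs\varphi\le(\max\varphi)\nabla^2|u|^p .
\]
Density gives the first claim and extends these bounds to continuous $\varphi$. If $\varphi>0$ and $h^p=\Cs\varphi$, the lower bound shows that $\nabla^2h(u)$ is positive definite on $\nabla h(u)^\perp$. Hence $\nabla^2(h^2)>0$.
\end{proof}

The ratio $\mathcal R(L)=\mu(\Gamma_pL)/\mu(L)$ is continuous on $\K$. Both $\mathcal R$ and $\vartheta$ are invariant under $G$ and dilations. Call $L$ \emph{normalized} if $\mu(L)=1$ and $g\mapsto\int_L|g\xi|^pd\mu$ attains its minimum over $G$ at the identity.

\begin{lemma}\label{compact}
Every $L\in\K$ has a normalized image $\lambda gL$ and satisfies $\vartheta(L)\le\sqrt d$. The normalized bodies form a compact subset of $\K$. In particular $\mathcal R$ has a minimizer.
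\end{lemma}

\begin{proof}
Let $\mu(L)=1$. The John ellipsoid of $L$ belongs to $\K$, so it has the form $\lambda g\B$. After applying $g^{-1}$ we have $\lambda\B\subset L\subset\sqrt d\,\lambda\B$, with $d^{-1/2}\le\lambda\le1$. This bounds $\vartheta$. It also shows that $\int_L|g\xi|^pd\mu$ is comparable to $\|g\|^p$, uniformly in $L$. The sets $\{g\in G:\|g\|\le C\}$ are compact. So a minimizing $g$ exists, and normalized bodies lie between two fixed balls. Being normalized is a closed condition, and Blaschke's selection theorem applies.
\end{proof}

The unweighted variables are handled by the symmetrization argument of \cite{LYZ1,CG}.

\begin{lemma}\label{steiner}
If $L$ minimizes $\mathcal R$, then $gL$ is unconditional for some $g\in G$.
\end{lemma}

\begin{proof}
Fix $l>k$ and write $\xi=(\xi',\tau)$ with $\tau=\xi_l$. Write $L=\{|\tau-\beta(\xi')|\le W(\xi')\}$ and let $L_0=\{|\tau|\le W(\xi')\}$. Then $L_0\in\K$ and $\mu(L_0)=\mu(L)$. Put $K=\Gamma_pL$, $K_0=\Gamma_pL_0$ and $\eta'=(s_i\xi_i)_{i\ne l}$. For $u_\pm\in e_l^\perp$ let
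\[
F_\pm=\tau+\ip{\eta'}{u_\pm}\pm\beta(\xi').
\]
Up to a common factor, $h_K(u_\pm,\pm1)$ is the $L^p$ norm of $F_\pm$ as a function of $s$ and $\xi\in L_0$. For the minus sign this uses the symmetry $\tau\mapsto-\tau$ of $L_0$. The triangle inequality gives
\begin{equation}\label{tri}
h_{K_0}(u_++u_-,2)\le h_K(u_+,1)+h_K(u_-,-1).
\end{equation}
The bodies $K$ and $K_0$ have the same projection on $e_l^\perp$. Over an interior point $z'$ of it, let their chords be $[\tau_-,\tau_+]$ and $[-\tau_0,\tau_0]$. Choose $u_\pm$ so that $(u_\pm,\pm1)$ is normal to $K$ at $(z',\tau_\pm)$. Then \eqref{tri} gives $2\tau_0\le\tau_+-\tau_-$. The density of $\mu$ does not depend on $\tau$, so $\mu(K_0)\le\mu(K)$.

By minimality and continuity, equality holds for every $z'$. Since $K$ is smooth, every $u_+\in e_l^\perp$ arises from some $z'$. Equality in \eqref{tri} forces $F_+F_-\ge0$ a.e. By continuity this holds on the interior of $L_0$ when $s=(1,\dots,1)$. If $F_+$ changes sign inside a chord, then $F_-$ must vanish at the same point. Thus
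\[
2\beta(\xi')=\ip{\xi'}{u_--u_+}\quad\text{whenever}\quad|\ip{\xi'}{u_+}+\beta(\xi')|<W(\xi').
\]
The condition holds near $\xi'=0$, so $u_--u_+$ does not depend on $u_+$. Every interior $\xi'$ meets the condition for some $u_+$. Hence $\beta$ is linear. Being even in $\xi_1,\dots,\xi_k$, it does not depend on them. So $L_0$ is the image of $L$ under a shear in $G$. Repeat this for $l=k+1,\dots,d$.
\end{proof}

The next lemma uses the duality between centroid and projection bodies, as in \cite{LYZ1}.

\begin{lemma}\label{EL}
Let $L$ be an unconditional minimizer, $K=\Gamma_pL$ and $v=\|\cdot\|_K$. Then
\begin{equation}\label{ELeq}
\|\xi\|_L^p=\frac1{\mu(K)}\int_K[\xi,\nabla v(z)]\,d\mu(z),
\end{equation}
and the norms $v$ and $\|\cdot\|_L$ are regular.
\end{lemma}

\begin{proof}
Let the right side of \eqref{ELeq} be $\|\xi\|^p_{L'}$, and put $K'=\Gamma_pL'$. By Fubini's theorem $\int_Kh_{K'}(\nabla v)^pd\mu=\mu(K)$. Apply Lemma \ref{rearr} to $(1-v)_+$ and $K'$ on $(0,\infty)^k\times\R^m$, with the weight $\prod z_l^{b_l}$. It gives $\mu(K')\le\mu(K)$. On the other hand, by H\"older's inequality,
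\[
1=\frac1{\mu(K)}\int_Kh_K(\nabla v)^pd\mu
=\frac1{\mu(L)}\int\rho_L^{N+p}\rho_{L'}^{-p}\,d\sigma\ge\Big(\frac{\mu(L)}{\mu(L')}\Big)^{\frac pN}.
\]
So $\mu(L')\ge\mu(L)$, with equality only if $L'=L$. Minimality gives $L'=L$.

By Lemma \ref{reg}, $h=h_K$ is regular, and hence so is $v$. Substitute $z=\nabla(h^2/2)(u)$ in \eqref{ELeq}. Then $\nabla v(z)=u/h(u)$. By \eqref{quot}, $d\mu(z)/d\mu(u)$ is positive, continuous and $0$-homogeneous. Since the kernel is symmetric, $\|\cdot\|_L^p=\Cs\varphi$ with $\varphi$ positive and continuous. Apply Lemma \ref{reg} again.
\end{proof}

We come to the main step.

\begin{lemma}\label{rigid}
Every unconditional minimizer of $\mathcal R$ is an ellipsoid.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{EL}, and let $w=\|\cdot\|_L$. Subscripts on $v$ and $w$ denote partial derivatives. Let $O=(0,\infty)^d$, and put $L_+=O\cap\operatorname{int}L$, $K_+=O\cap\operatorname{int}K$ and $M=O\cap\partial L$. On $M$ let $\mathbf n$ be the outer unit normal, and let $dA$ be area multiplied by the density of $\mu$.

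Both bodies are unconditional. So we may integrate over $O$ only, provided we let $s_l$ have law $\nu_{b_l}$ for \emph{every} $l$. For $\xi,z\in O$ write
\[
\eta=(s_l\xi_l)_l,\qquad u=\nabla v(z),\qquad\phi=\ip\eta u .
\]
Let $\Phi(\tau)=(\tau^2+\eps^2)^{p/2}$ with $0<\eps\le1$. Unless an argument is shown, $\Phi$ and its derivatives are evaluated at $\phi$. Define
\[
H(u)=\int_{L_+}\Ex\Phi\,d\mu(\xi),\qquad J(\xi)=\int_{K_+}\Ex\Phi\,d\mu(z),
\]
where in $H$ we regard $u$ as a free variable. As $\eps\to0$ these functions tend to $H_0=c\,h_K^p$ and $J_0=c'w^p$, by \eqref{ELeq}.

\smallskip
\emph{Step 1: preliminaries.} By convexity, $\nabla J\to\nabla J_0$ uniformly on $\partial L$. We claim also that
\begin{equation}\label{conv}
H\to H_0\ \text{ in }C^2_{\rm loc}(\R^d\setminus\{0\}),\qquad
\sup_{\eps,z}\int_{L_+}\Ex\Phi''\,d\mu(\xi)<\infty .
\end{equation}
Put $\zeta_l=\xi_l\sqrt{1-s_l^2}$. If $b_l>0$, then $\xi_l^{b_l}d\xi_l\,d\nu_{b_l}$ is a multiple of $\zeta_l^{b_l-1}d\zeta_l\,d\eta_l$. If $b_l=0$, then $\zeta_l=0$ and the measure is $d\eta_l/2$. So $H(u)=\int\Phi\,\varrho(\eta)\,d\eta$, where $\varrho(\eta)$ is the weighted measure of a section of the convex body $\{(\eta,\zeta):((\eta_l^2+\zeta_l^2)^{1/2})_l\in L\}$. The function $\varrho$ is bounded, vanishes outside $L$, and is continuous inside $L$. Now
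\[
\nabla^2H(u)=\int_\R\Phi''(\tau)\bigg(\frac1{|u|}\int_{\ip\eta u=\tau}\eta\otimes\eta\,\varrho\bigg)d\tau .
\]
Locally in $u\neq0$, the bracket is bounded, compactly supported in $\tau$, and jointly continuous near $\tau=0$. The measures $\Phi''(\tau)d\tau$ converge weakly, and their densities converge locally uniformly away from $0$. This proves the first claim in \eqref{conv}. Replacing $\eta\otimes\eta$ by $1$ proves the second.

We shall use two integrations by parts. First, for $\psi\in C^1$,
\begin{equation}\label{ibp1}
b_l\,\Ex[s_l\psi(s_l)]=\Ex[(1-s_l^2)\psi'(s_l)].
\end{equation}
This implies $\frac d{d\tau}\big(\tau^{b_l}\Ex[s_l\psi(s_l\tau)]\big)=\tau^{b_l}\Ex\psi'(s_l\tau)$. Integrating along the chords of $L_+$ parallel to $e_l$ gives the second formula. If $F$ depends on $(s_l,\xi_l)$ only through $\eta_l$, then
\begin{equation}\label{ibp2}
\int_{L_+}\Ex\,\frac{\partial F}{\partial\eta_l}\,d\mu=\int_M\Ex[s_lF]\,\mathbf n_l\,dA .
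\end{equation}

Fix $i\ne j$. For $\xi\in L_+\cup M$ let $\bar\xi$ be the point of $M$ on the line $\xi+\R e_j$. Define
\[
P(\xi)=\frac{\bar\xi_j\,w_i(\bar\xi)}{w_j(\bar\xi)},\qquad Q(z)=\frac{z_j\,v_i(z)}{v_j(z)}.
\]
The function $P$ does not depend on $\xi_j$, and $P\,\mathbf n_j=\xi_j\mathbf n_i$ on $M$. The function $Q$ is $C^1$ and $1$-homogeneous on $O$, and
\begin{equation}\label{dQ}
u_j\nabla Q=u_ie_j+z_j\nabla v_i-Q\nabla v_j .
\end{equation}
By \eqref{quot} and \eqref{dQ}, the functions $P$, $Q/z_i$ and $u_j\nabla Q$ are bounded. Our aim is to show that $P/\xi_i$ is constant, as it is for an ellipsoid.

\smallskip
\emph{Step 2: an identity on $L$.} Apply \eqref{ibp2} with $l=j$ and $F=s_iP\Phi$, and then with $l=i$ and $F=s_j\xi_j\Phi$. The boundary terms agree. Hence, for all $u\in O$,
\begin{equation}\label{idL}
\int_{L_+}\Ex[s_i\Phi']\,P\,d\mu=\frac{u_i}{u_j}\,\partial_jH(u)=:\Theta(u).
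\end{equation}

\smallskip
\emph{Step 3: an identity on $K$.} Put
\[
T=s_i\ip\eta{\nabla Q}+(1-s_i^2)\frac{\xi_iQ}{z_i},\qquad
\Psi=u_j\Phi'\,T-s_i\Phi\,\partial_jQ .
\]
Then $\Psi$ depends on $(s_j,\xi_j)$ only through $\eta_j$, and $\partial\Psi/\partial\eta_j=u_j^2\Phi''T$. We claim that
\begin{equation}\label{idK}
\int_{K_+}\Ex[s_j\Psi]\,d\mu(z)=\xi_j\,\partial_iJ(\xi).
\end{equation}
Let $\chi(z)=\Ex[s_is_j\Phi]$ and $Z=Qe_j-z_je_i$. The divergence of $\chi Z$ with respect to $\mu$ is
\[
\ip{\nabla\chi}Z+\chi\,\partial_jQ+b_j\chi\frac Q{z_j}-b_i\chi\frac{z_j}{z_i}.
\]
By \eqref{dQ}, $(\nabla^2v)Z=u_ie_j-u_j\nabla Q$. Using also \eqref{ibp1} and $u_jQ=z_ju_i$, we get
\begin{align*}
\ip{\nabla\chi}Z&=\xi_ju_i\,\Ex[s_is_j^2\Phi']-u_j\,\Ex[s_is_j\Phi'\ip\eta{\nabla Q}],\\
b_j\chi\,Q/z_j&=\xi_ju_i\,\Ex[s_i(1-s_j^2)\Phi'],\\
b_i\chi\,z_j/z_i&=u_j\,\Ex[s_j(1-s_i^2)\Phi']\,\xi_iQ/z_i .
\end{align*}
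So the divergence equals $\xi_ju_i\Ex[s_i\Phi']-\Ex[s_j\Psi]$.

As a function of $u$, $\chi$ is smooth and odd in each of $u_i$ and $u_j$. Hence $|\chi|\le Cu_iu_j\le C'z_iz_j/|z|^2$, and the divergence is bounded. The field $Z$ is tangent to $\partial K$, and the flux of $\chi Z$ through the flat faces of $K\cap(\tau,\infty)^d$ is $O(\tau)$. Letting $\tau\to0$ in the divergence theorem gives \eqref{idK}.

\smallskip
\emph{Step 4: a sum of squares.} Define
\[
R_1=s_iP-\ip\eta{\nabla Q},\qquad R_2=P-\frac{\xi_iQ}{z_i},\qquad
\mathcal I_\eps[F]=\int_{K_+}\int_{L_+}\Ex[u_j^2\Phi''F]\,d\mu(\xi)\,d\mu(z).
\]
We claim that
\begin{equation}\label{squares}
\lim_{\eps\to0}\mathcal I_\eps\big[R_1^2+(1-s_i^2)R_2^2\big]=0 .
\end{equation}
The expression in brackets equals $P(P-T)-V$, where
\[
V=R_1\ip\eta{\nabla Q}+(1-s_i^2)R_2\,\xi_iQ/z_i .
\]
For fixed $z$ apply \eqref{ibp2} with $l=j$ and $F=P(Pu_j\Phi'-\Psi)$. Then integrate in $z$ and use \eqref{idK}. This gives
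\[
\mathcal I_\eps[P(P-T)]=\int_MP\,(P\,\partial_jJ-\xi_j\partial_iJ)\,\mathbf n_j\,dA .
\]
The right side tends to $0$, because $\nabla J_0$ is normal to $M$.

Next, differentiating \eqref{idL} in $u$, and combining \eqref{idL} with \eqref{ibp1}, gives respectively
\begin{align*}
\int_{L_+}\Ex[\Phi''R_1\,\eta]\,d\mu&=\nabla\Theta(u)-\nabla^2H(u)\nabla Q(z),\\
\int_{L_+}\Ex[\Phi''(1-s_i^2)\xi_iR_2]\,d\mu&=\frac{b_i}{u_i}\Big(\Theta(u)-\frac{Q(z)}{z_i}\partial_iH(u)\Big).
\end{align*}
By \eqref{conv}, the right sides converge to the same expressions with $H_0$ and $\Theta_0=u_i\partial_jH_0/u_j$. By duality $\nabla v(\nabla H_0(u))$ is parallel to $u$, so
\[
\Theta_0=Q\circ\nabla H_0\quad\text{on }O.
\]
When $u=\nabla v(z)$, the vector $\nabla H_0(u)$ is a positive multiple of $z$. Since $\nabla Q$ and $Q/z_i$ are $0$-homogeneous, both limits vanish. Thus the inner integral in $\mathcal I_\eps[V]$ tends to $0$ for each $z$. It is uniformly bounded by \eqref{conv}, because $u_j^2V$ is bounded. Dominated convergence proves \eqref{squares}.

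\smallskip
\emph{Step 5: conclusion.} Let $s^0$ have $j$th entry $-1$ and all other entries $1$. It lies in the support of the law of $s$. We claim that $R_1=0$ at every $(\xi,z,s^0)$ with $\xi\in L_+$, $z\in K_+$ and $\phi=0$. Otherwise $u_j^2R_1^2$ is bounded below near that point. There $\partial\phi/\partial\xi_j=s_ju_j\ne0$. Integrating first in $\xi_j$ gives $\mathcal I_\eps[R_1^2]\ge c(\Phi'(\tau)-\Phi'(-\tau))$, with $c,\tau>0$ independent of $\eps$. This contradicts \eqref{squares}.

Given $\xi\in L_+$, the vector $\eta=(s_l^0\xi_l)_l$ has entries of both signs. So we can choose $z\in K_+$ with $\phi=0$. The same $z$ works for $\tau\xi$ with $0<\tau\le1$. Hence $P(\tau\xi)=\tau\ip\eta{\nabla Q(z)}$, and $P/\xi_i$ is constant on rays. On the other hand,
\[
\frac{P(\xi)}{\xi_i}=\frac{w_i(\bar\xi)/\bar\xi_i}{w_j(\bar\xi)/\bar\xi_j}.
\]
As $\xi\to0$ we have $\bar\xi\to e_j/w(e_j)$, so by \eqref{quot} this quotient has a limit $c_i>0$. Therefore it equals $c_i$ everywhere.

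Keep $j$ fixed, let $i$ vary, and put $c_j=1$. Then $(c_i\xi_i)_i$ is normal to the connected hypersurface $M$ at each $\xi\in M$. So $\sum c_i\xi_i^2$ is constant on $M$, and $L$ is an ellipsoid.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{BP}]
By Lemmas \ref{compact}, \ref{steiner} and \ref{rigid}, $\mathcal R\ge1$ with equality only for ellipsoids. To gain the factor $\vartheta^{\kappa N}$ we expand near the ball, in the manner of Fuglede \cite{Fu}. See \cite{Iv} for a related linearization.

Suppose no $\kappa>0$ works. Then there are normalized bodies $L_i$ with $\mathcal R(L_i)<\vartheta(L_i)^{1/i}$. By Lemma \ref{compact}, a subsequence converges to a normalized ellipsoid. This ellipsoid is $\B$, since $\B$ uniquely minimizes $\int_L|\xi|^pd\mu$ among bodies of measure $1$. Drop the index and dilate $L$ so that
\[
\rho_L^{N+p}=1+\varphi,\qquad\int\varphi\,d\sigma=0,\qquad\|\varphi\|_\infty\to0 .
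\]
In this proof $\|\cdot\|$ is the norm of $L^2(\sigma)$.

Every element of $\Hh_2$ has the form $\ip{A\xi}\xi$ with $A$ symmetric and $e^{\tau A}\in G$ for all $\tau$. Indeed, both conditions say that $A$ has the block form of $G$ and $\sum(1+b_l)A_{ll}=0$. Differentiating $\int_L|e^{\tau A}\xi|^pd\mu$ at $\tau=0$ gives $\varphi\perp\Hh_2$. So $\varphi=\sum_{\ell\ge4}\varphi_\ell$ with $\varphi_\ell\in\Hh_\ell$. Taylor expansion gives
\begin{equation}\label{taylor}
\vartheta(L)\le1+C\|\varphi\|^2,\qquad
\mu(L)^{\frac{N+p}p}=1-\Big(\frac N{2(N+p)}+o(1)\Big)\|\varphi\|^2 .
\end{equation}

Let $K=\mu(L)^{1/p}\Gamma_pL$, $h=h_K$ and $\psi=\Cs\varphi$. Then $h^p=1+\psi$ on the sphere, and $\mathcal R(L)=\mu(K)\mu(L)^{-(N+p)/p}$. By Lemma \ref{reg}, $\nabla^2h\ge(1-\eps)\nabla^2|\cdot|$ with $\eps\to0$. So for $|\theta|=1$,
\begin{align*}
\rho_K(\theta)=\inf_{x\perp\theta}h(\theta+x)
&\ge\inf_{x\perp\theta}\Big\{h(\theta)+\ip{\nabla h(\theta)}x+(1-\eps)\big(\sqrt{1+|x|^2}-1\big)\Big\}\\
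&=h(\theta)-\big(\tfrac12+o(1)\big)|\nabla_\Sp h(\theta)|^2 .
\end{align*}
Raise this to the power $N$ and integrate. Since $\int\psi\,d\sigma=0$,
\[
\mu(K)\ge1-\frac N{2p^2}\big(\|\nabla_\Sp\psi\|^2-(N-p)\|\psi\|^2\big)-o\big(\|\nabla_\Sp\psi\|^2+\|\psi\|^2\big).
\]
The first bracket equals $\sum\alpha_\ell\lambda_\ell^2\|\varphi_\ell\|^2$, where $\alpha_\ell=(\ell-1)(\ell+N-1)+p-1$. For $\ell\ge2$,
\[
(N+p+\ell)^2\alpha_\ell-(p-\ell)^2\alpha_{\ell+2}=(N+2\ell)\big[(N+2p)\alpha_\ell-2(p-\ell)^2\big]>0,
\]
because $p\alpha_\ell\ge(\ell-1)^2+(p-1)^2\ge(p-\ell)^2$. So by \eqref{eig} the sequence $\alpha_\ell\lambda_\ell^2$ is nonincreasing, and
\[
\alpha_4\lambda_4^2<\alpha_2\lambda_2^2=\frac{p^2}{N+p}.
\]
In particular the error term above is $o(\|\varphi\|^2)$. With \eqref{taylor} we obtain
\[
\mathcal R(L)\ge1+\Big(\frac N{2p^2}(\alpha_2\lambda_2^2-\alpha_4\lambda_4^2)+o(1)\Big)\|\varphi\|^2 .
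\]
For large $i$ this contradicts $\mathcal R(L)<(1+C\|\varphi\|^2)^{1/i}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{PS} and \ref{main}]
Choose $\kappa$ so that Theorem \ref{BP} holds with $2\kappa$ in every block.

Consider one block. The seminorm $\|\cdot\|_f$ is a norm. Otherwise $f$ would be independent of some $t_l$ or of a direction in $\R^m$, and its level sets would have measure $0$ or $\infty$. Its unit ball $L_f\in\K$ satisfies
\[
\mu(L_f)=\E_p^j(f)^{-N_j},\qquad\vartheta(L_f)=\D^j_p(f)/\E_p^j(f).
\]
Define the convex body
\[
K_j=\{(t_1,\dots,t_k,x):(|t_1|,\dots,|t_k|,x)\in\Gamma_pL_f\}.
\]
Then $h_{K_j}(\nabla_{y^j}f)=h_{\Gamma_pL_f}(\bar\nabla f)$, and Fubini's theorem gives
\[
\|h_{K_j}(\nabla_{y^j}f)\|_p^p=\frac1{\mu(L_f)}\int\|\xi\|_f^{-N_j-p}\|\xi\|_f^p\,d\sigma=1 .
\]
Let $\omega^j$ be the weight of the block. Polar coordinates in each $t_l$ and Theorem \ref{BP} give
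\[
\frac{\omega^j(K_j)}{\omega^j(\B)}=\mu(\Gamma_pL_f)\ge\vartheta_j^{2\kappa N_j}\,\E_p^j(f)^{-N_j},\qquad\vartheta_j:=\vartheta(L_f).
\]
Now define $K$ by $h_K(y)^p=\sum_j\frac{N_j}Nh_{K_j}(y^j)^p$, so that $\|h_K(\nabla f)\|_p=1$. By Lemma \ref{rearr} and \eqref{volume},
\begin{equation}\label{final}
\|\nabla f^\star\|_p\le\Big(\frac{\omega(\B)}{\omega(K)}\Big)^{\frac1N}\le\A_p(f)\prod_j\vartheta_j^{-\kappa N_j/N}\le\A_p(f).
\end{equation}
This is the inequality of Theorem \ref{PS}. Applying \eqref{euc} to $f^\star$ gives \eqref{mainineq}.

If equality holds in \eqref{mainineq}, then \eqref{final} forces $\vartheta_j=1$ for all $j$. So each $L_f$ is an ellipsoid, $K$ is a model body, and $f$ is extremal in \eqref{normed} for $K$.

Conversely, for every $f$, the arithmetic-geometric mean inequality and \eqref{volume} give
\[
\A_p(f)\le\Lambda\prod_j\|\nabla_{y^j}f\|_p^{N_j/N}\le\Big(\frac{\omega(\B)}{\omega(\B_q)}\Big)^{\frac1N}\|h_{\B_q}(\nabla f)\|_p .
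\]
By Appendix B, the outer inequality holds with any model body in place of $\B_q$. This gives the remaining equality statements of both theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
For (a) take $r=k=1$ and $m=n-1$. For (b) take the blocks $t$ and $x$. The constant is identified in Appendix A. The extremals of \eqref{hjm} and of (b) coincide, because the last display also holds with $\kappa=0$. For $p>1$ they are given by Theorem \ref{main} and \cite{Ng1}.

Let $p=1$. Then \eqref{normed} follows from the coarea formula, the isoperimetric inequality, and Minkowski's inequality for $f=\int_0^\infty(\one_{\{f>\tau\}}-\one_{\{f<-\tau\}})\,d\tau$. Equality in the last of these forces $f=c\one_E$. In case (a), $E$ is a linear image of a half-ball of the stated form by \cite[Proposition 1.2]{CGPRS}, or by reflection if $a=0$.

In case (b), after a linear change of $x$ we have $\E_1^x(\one_E)=\|\nabla_x\one_E\|_1$. Let $v(t)$ be the volume of the slice of $E$ at height $t$. H\"older's inequality for $t^adt$ gives
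\[
\omega(E)^{N-1}\le\Big(\int_{\{v>0\}}v^{\frac{n-2}{n-1}}t^adt\Big)^{n-1}\|v\|_{L^{1+1/a}(t^adt)}^{1+a}.
\]
The integral is at most $C_1\|\nabla_x\one_E\|_1$, by the isoperimetric inequality in the slices. The norm is at most $C_2\int t^a|v'|\le C_2\|\partial_t\one_E\|_1$, by the one-dimensional Sobolev inequality. With the best $C_1$ and $C_2$, every step is an equality for the extremal cylinder $\B_\infty\cap\R^n_+$. So every step is an equality for $E$. Hence $v$ is constant on $\{v>0\}$, this set is an interval $(0,t_0)$, the slices are balls, and $\partial_t\one_E=0$ for $0<t<t_0$. Thus $E$ is a cylinder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\vartheta=\D_p(f)/\E_p(f)\in[1,\sqrt d]$. Theorem \ref{main} gives
\[
S\E_p(f)-\|f\|_{p^*}\ge S\E_p(f)(1-\vartheta^{-\kappa})\ge cS\big(\D_p(f)-\E_p(f)\big).
\]
This proves \eqref{deficits}. Estimates (a) and (b) are known with $\delta$ in place of $\delta_{\rm aff}$ and with balls in place of ellipsoids. They are the main theorems of \cite{FMP} and \cite{CGPRS}, respectively. Apply them to $f\circ g$ for the minimizing $g$.

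For optimality, take the set $E$ with radial function $1+\eps Y(|t_1|,\dots,|t_k|,x)$, where $0\ne Y\in\Hh_4$. Then $\delta_{\rm aff}(\one_E)\le\delta(\one_E)=O(\eps^2)$. First-order variations of $\B$ through ellipsoids are polynomials of degree at most $2$, and $Y$ is not one of them. So both distances, before squaring, are at least $c\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{naive}]
Suppose $c\tilde\E$ satisfies \eqref{chain}. Then $c\tilde\E(f)=\|\nabla f\|_p$ for $f=U_\B$. The same follows for every radial $f$, since the ratio of the two sides does not depend on the profile. Fix a smooth radial $f_0$ with bounded support, and set
\[
H(u)=c^p\,\tilde\E(f_0)^{N+p}\int\|\ip\xi{\nabla f_0}\|_p^{-N-p}\,|\ip\xi u|^p\,d\sigma(\xi).
\]
Let $f_1\in C_c^\infty(\R^n_+)$ have support disjoint from that of $f_0$. Differentiate the second inequality of \eqref{chain} for $f_0+\eps^{1/p}f_1$ at $\eps=0^+$. This gives $\int H(\nabla f_1)\omega\le\int|\nabla f_1|^p\omega$. Take $f_1=\zeta(y)\sin(\lambda\ip uy)/\lambda$ with a cutoff $\zeta$, and let $\lambda\to\infty$. We get $H(u)\le|u|^p$.

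But $\int H(\nabla f_0)\omega=\int|\nabla f_0|^p\omega$, so $H(u)=|u|^p$ for all $u$. By \eqref{eig} with $k=0$, the unweighted transform is injective on even functions when $p\notin2\mathbb N$. Hence $\|\ip\xi{\nabla f_0}\|_p^{-N-p}|\xi_1|^a$ is a positive constant on the sphere. This is false at $\xi_1=0$.
\end{proof}

\section{Appendix A}

We compute the constants. By homogeneity, $\int_\Sigma e^{-\|y\|_K^q}\omega=\Gamma(1+\frac Nq)\,\omega(K)$. If $h_K^p=\sum c_jh_{K_j}^p$, then $\|y\|_K^q=\sum c_j^{-q/p}\|y^j\|^q_{K_j}$, and the integral factors. The same argument applies to $\B$ with exponent $2$. Dividing the two results gives
\begin{equation}\label{volume}
\frac{\omega(K)}{\omega(\B)}=\Lambda^{-N}\prod_j\Big(\frac{Nc_j}{N_j}\Big)^{\frac{N_j}p}\frac{\omega^j(K_j)}{\omega^j(\B)} .
\end{equation}
For $p=1$ we have $K=\prod c_jK_j$, and the formula still holds.

On the half-space with two blocks, $N_1=1+a$, $N_2=n-1$ and
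\[
\omega(\B)=\frac{\pi^{N_2/2}\,\Gamma(1+\frac{N_1}2)}{N_1\Gamma(1+\frac N2)}.
\]
Hence
\[
S\Lambda=\Big(\frac{p-1}{N-p}\Big)^{\frac1q}N_1^{-\frac{N_1}{pN}}N_2^{-\frac{N_2}{pN}}
\bigg[\frac{N_1\,\Gamma(\frac{n+1}2)\,\Gamma(N)}{\pi^{\frac{n-1}2}\Gamma(1+\frac{N_1}q)\Gamma(1+\frac{N_2}q)\Gamma(\frac Np)}\bigg]^{\frac1N}.
\]
This is the constant $\mathcal S_{n,p,a}$ of \cite{HJM}.

\section{Appendix B}

We record the effect of linear maps. For $g\in G$ we have $[g\xi,u]=[\xi,g^Tu]$ and $\bar\nabla(f\circ g)=g^T(\bar\nabla f)\circ g$. Also $g$ preserves $\mu$ and $\omega\,dy$. Therefore
\[
\|\xi\|_{f\circ g}=\|g\xi\|_f,\qquad L_{f\circ g}=g^{-1}L_f,\qquad\Gamma_p(\lambda gL)=\lambda g\,\Gamma_pL .
\]
So $\E_p(f)=\mu(L_f)^{-1/N}$ is $G$-invariant. Since $\Cs1=|u|^p$ and $|\bar\nabla f|=|\nabla f|$, we have $\Gamma_p\B=\B$ and
\[
\int\|g\xi\|_f^p\,d\sigma=\|\nabla(f\circ g)\|_p^p .
\]
Thus $\D_p(f)/\E_p(f)=\vartheta(L_f)\ge1$. Finally, replacing $y^j$ by $\lambda y^j$ multiplies each of $\A_p(f)$, $\|\nabla f^\star\|_p$ and $\|f\|_{p^*}$ by $\lambda^{N_j/N-N_j/p}$.

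\end{document}
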